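# A short proof that only finitely many alternating knots yield a given 3-manifold by surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gainullin proved that a fixed 3-manifold is obtained by rational Dehn surgery on at most finitely many alternating knots. We give a short proof with an explicit bound. Two short exact sequences show that every knot $K\subset S^3$ satisfies $\dim\widehat{HFK}(K)\le 1+\frac2q\dim\widehat{HF}(S^3_{p/q}(K))$ for $p\neq0$ and $q\ge1$. For an alternating knot, the left side is at least the crossing number.

## 1. Introduction

Floer homology has coefficients in $\mathbb F=\mathbb Z/2$, and $\dim$ means total dimension over $\mathbb F$. A slope is a rational number $p/q$ in lowest terms with $q\ge1$. We write $c(K)$ for the crossing number of $K$, and $\det K=|\Delta_K(-1)|$.

**Theorem 1** (Gainullin [G, Theorem 2]). *For every closed orientable 3-manifold $Y$, only finitely many alternating knots $K\subset S^3$ satisfy $S^3_{p/q}(K)\cong Y$ for some $p/q\in\mathbb Q$.*

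### Previous work

Lackenby and Purcell [LP, Theorem 1.3] proved this for prime alternating knots when $Y$ has sufficiently large Gromov norm. The statement is false for arbitrary knots [Os].

The only published proof of the full theorem that I know is Gainullin's. It has four stages.

1. Compute $HF^+$ of positive surgeries, with absolute gradings, from the Ozsváth–Szabó mapping cone. This includes the Ni–Wu formula for correction terms [NW] and the Ni–Zhang formula for $\dim HF_{\rm red}$ [NZ].
2. Bound $q$ in terms of $Y$, and then bound the torsion coefficients of $K$.
3. Bound the genus of $K$, using Murasugi's theorem on Alexander polynomials of alternating knots.
4. Conclude with Bankwitz's inequality $c(K)\le\det K$.

Another proof can be assembled from known results. Alternating knots have thin knot Floer homology [OS1], and thin complexes are classified [P]. One can insert this classification into the rank formula [OS3, Proposition 9.6] or its immersed-curve form [H]. This route requires determining both the knot complex and the homology of the surgery.

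### What is new

We determine neither. Instead we prove the following inequality directly. I have not found it in the literature.

**Theorem 2.** *For every knot $K\subset S^3$ and every slope $p/q\ne0$,*
$$\dim\widehat{HFK}(K)\ \le\ 1+\frac2q\,\dim\widehat{HF}\big(S^3_{p/q}(K)\big).$$

The proof, in Section 3, takes about a page and replaces stages 1–3. Like Gainullin, we start from the mapping cone, but we use only the classes on which both of its maps vanish. The argument needs no Maslov gradings, correction terms, concordance invariants, genus detection, thinness or prior bound on $q$, and it does not use Murasugi's theorem. Positive and negative slopes are treated together. The only property of alternating knots used in this paper is Bankwitz's inequality.

The idea is to reduce the knot complex over $\mathbb F[U,V]$ modulo the two elements $UV$ and $U+V$, in both orders. Reducing by $UV$ first compares the result with the surgery. Reducing by $U+V$ first compares it with $\widehat{HFK}(K)$.

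The specialization $U=V$ is the unoriented knot Floer complex of Ozsváth, Stipsicz and Szabó [OSS]. Its use here is suggested by Bhat's instanton exact triangle [Bh]. The Heegaard Floer analogue of that triangle, due to Nahm [N, Theorem 1.3], relates the unoriented complex to two integral surgeries. We do not use either triangle.

## 2. Quoted facts

**(A) The knot complex** [OS2, R]. A doubly pointed Heegaard diagram for $K$ gives a finitely generated free complex $\mathcal C$ over $\mathbb F[U,V]$. Its differential counts a holomorphic disk $\phi$ with weight $U^{n_w(\phi)}V^{n_z(\phi)}$. It has the following properties.

- The differential preserves the Alexander grading, in which $U$ has degree $-1$ and $V$ has degree $1$.
- Setting $(U,V)=(0,0)$ gives a complex with homology $\widehat{HFK}(K)$, whose graded Euler characteristic is $\Delta_K$.
- Setting $(U,V)=(0,1)$ or $(1,0)$ gives a complex with homology $\widehat{HF}(S^3)=\mathbb F$.

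In particular, $\dim\widehat{HFK}(K)\ge\det K$. This dimension is odd because $\Delta_K(1)=1$.

Put
$$C=\mathcal C/UV\mathcal C,\qquad M=H(C)=\bigoplus_{s\in\mathbb Z}M_s,$$
where $s$ is the Alexander grading. The substitutions $(U,V)=(0,1)$ and $(1,0)$ both kill $UV$. They therefore induce linear maps $v\colon M\to\mathbb F$ and $h\colon M\to\mathbb F$, respectively. By construction,
$$v(Um)=0,\qquad v(Vm)=v(m),\qquad h(Um)=h(m),\qquad h(Vm)=0.\tag{1}$$

**(B) The mapping cone formula** [OS3]. *For $p\neq0$, define*
$$D\colon\bigoplus_{k\in\mathbb Z}\big(k,M_{\lfloor k/q\rfloor}\big)\longrightarrow\bigoplus_{k\in\mathbb Z}(k,\mathbb F),\qquad D(k,m)=(k,v(m))+(k+p,h(m)),$$
*where $k$ labels the summands. Then $\widehat{HF}(S^3_{p/q}(K))\cong\ker D\oplus\operatorname{coker}D$.*

This is the hat version of [OS3, Theorem 1.1], summed over $\mathrm{Spin}^c$ structures. The hat version is written out in [J, §2.2]. To match the notation there, send a generator $[\mathbf x,i,j]$ of $CFK^\infty(K)$ to $U^{-i}V^{s-j}\mathbf x$. This identifies $\widehat A_s=CFK^\infty\{\max(i,j-s)=0\}$ with the part of $C$ in Alexander grading $s$. Under this identification, $\widehat v_s$ and $\widehat h_s$ induce $v$ and $h$ on $M_s$.

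**(C) Bankwitz's inequality** [Ba], [Cr, Theorem 5.5]. *If $K$ is alternating, then $c(K)\le\det K$.*

## 3. Proof of Theorem 2

Complexes in this section need not be graded. A short exact sequence of complexes gives an exact triangle in homology. The dimension of each term of the triangle is $\dim\ker f+\dim\operatorname{coker}f$, where $f$ is the map between the other two terms.

Let $Y=S^3_{p/q}(K)$ and $n=\dim\widehat{HFK}(K)$. Define
$$W=U+V,\qquad Q=\mathcal C/(UV,W)\mathcal C,$$
$$T_s=\{m\in M_s: v(m)=h(m)=0\},\qquad T=\bigoplus_sT_s.$$

### Step 1: $\ q\dim T\le\dim\widehat{HF}(Y)$

The kernel of $D$ contains $\bigoplus_k(k,T_{\lfloor k/q\rfloor})$. Each integer $s$ equals $\lfloor k/q\rfloor$ for exactly $q$ values of $k$, so this subspace is a sum of $q$ copies of $T$. The inequality follows from (B). In particular, $T$ is finite-dimensional.

### Step 2: $\ \dim H(Q)\le2\dim T+2$

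In $\mathbb F[U,V]/(UV)$ we have $W^k=U^k+V^k$ and $UW^{k-1}=U^k$ for $k\ge1$. So this ring is free over $\mathbb F[W]$, with basis $1,U$. Hence $C$ is a finitely generated free $\mathbb F[W]$-module, and $M$ is a finitely generated $\mathbb F[W]$-module.

Define $\Psi\colon M\to\mathbb F[W,W^{-1}]^2$ by
$$\Psi(m)=\big(v(m)W^{s},\ h(m)W^{-s}\big)\qquad\text{for } m\in M_s.$$
Its kernel is $T$. For $m\in M_s$ we have $Vm\in M_{s+1}$ and $Um\in M_{s-1}$, so (1) gives
$$\Psi(Wm)=\big(v(m)W^{s+1},\ h(m)W^{-s+1}\big)=W\,\Psi(m).$$
Thus $\Psi$ is $\mathbb F[W]$-linear. Its image is a finitely generated $\mathbb F[W]$-submodule of $\mathbb F[W,W^{-1}]^2$, so it is free of some rank $r\le2$. Therefore
$$M\cong T\oplus\mathbb F[W]^r\qquad\text{as }\mathbb F[W]\text{-modules}.$$
The short exact sequence $0\to C\xrightarrow{W}C\to Q\to0$ now gives
$$\dim H(Q)=\dim\ker(W|_M)+\dim(M/WM)\le\dim T+(\dim T+2).$$

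### Step 3: $\ n+1\le\dim H(Q)$

Let $E=\mathcal C/W\mathcal C$. This is the free complex over $\mathbb F[U]$ obtained by setting $V=U$. We have $H(E/UE)=\widehat{HFK}(K)$ and $Q=E/U^2E$. Consider the short exact sequence
$$0\to E/UE\xrightarrow{U}Q\to E/UE\to0.$$
Its connecting map is the Bockstein $\beta\colon\widehat{HFK}(K)\to\widehat{HFK}(K)$. Explicitly, $\beta[x]=[y]$ whenever $x,y\in E$ satisfy $\partial x=Uy$.

For such $x$ and $y$ we have $U\partial y=\partial^2x=0$. Since $E$ is free, $\partial y=0$, and so $\beta[y]=0$. Thus $\beta^2=0$. As $n$ is odd, it follows that $\operatorname{rank}\beta\le(n-1)/2$. Hence
$$\dim H(Q)=\dim\ker\beta+\dim\operatorname{coker}\beta=2(n-\operatorname{rank}\beta)\ge n+1.$$

### Conclusion

The three steps give
$$n+1\ \le\ \dim H(Q)\ \le\ 2\dim T+2\ \le\ \frac2q\dim\widehat{HF}(Y)+2.\qquad\blacksquare$$

## 4. Proof of Theorem 1

Let $K$ be alternating with $S^3_{p/q}(K)\cong Y$. There are finitely many knots of each crossing number, so it suffices to bound $c(K)$ in terms of $Y$.

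If $H_1(Y)$ is finite, then $p\ne0$. By (C), (A) and Theorem 2,
$$c(K)\ \le\ \det K\ \le\ \dim\widehat{HFK}(K)\ \le\ 1+\frac2q\dim\widehat{HF}(Y)\ \le\ 1+2\dim\widehat{HF}(Y).\tag{2}$$

If $H_1(Y)$ is infinite, then $p=0$, and it is classical that $Y$ determines $\Delta_K$. We recall the argument. Let $G$ be the knot group. Loops on a Seifert surface have linking number zero with $K$, so they lie in the commutator subgroup $G'$. The longitude is a product of commutators of such loops, so it lies in $G''$. Hence $\pi_1(Y)/\pi_1(Y)''\cong G/G''$. This group determines the Alexander module $G'/G''$ up to $t\leftrightarrow t^{-1}$. Thus $\det K$ depends only on $Y$, and (C) bounds $c(K)$. $\blacksquare$

## 5. Remarks

1. **The bound is attained.** The $+1$-surgery on the right-handed trefoil is the Poincaré sphere, for which $\dim\widehat{HF}=1$. Every term of (2) then equals $3$.

2. **The slopes are also finite in number.** A nontrivial knot has $c(K)\ge3$, so for $p\neq0$ inequality (2) gives $q\le\dim\widehat{HF}(Y)$. Also $|p|=|H_1(Y)|$. Hence every $Y$ arises from only finitely many pairs $(K,p/q)$ with $K$ nontrivial and alternating. This is the full conclusion of [LP, Theorem 1.3], without the hypotheses of primeness and large Gromov norm.
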